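# A short proof of the Dawson–Gorostiza theorem on percolation in an ultrametric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two points at distance $k$ in the hierarchical lattice of order $N$ with probability $c_kN^{-2k}$, where $c_k=C_0+C_1\log k+C_2k^\alpha$. We give a short, self-contained proof of the main theorem of Dawson and Gorostiza on this model, including uniqueness of the infinite cluster. Percolation follows from one inequality: the mean density of the largest cluster drops by at most $N/\sqrt{c_k}$ at level $k$. Uniqueness follows from Lévy's zero–one law, and non-percolation from a family of disjoint events.

## 1. Introduction

Fix $N\ge2$. Let $\Omega$ be the set of sequences $x=(x_1,x_2,\dots)$ with entries in $\{0,\dots,N-1\}$, only finitely many of them nonzero. Put $d(x,x)=0$, and $d(x,y)=\max\{i:x_i\ne y_i\}$ for $x\neq y$. Join each pair at distance $k\ge1$ by an edge, independently, with probability

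$$p_k=\min(c_kN^{-2k},1),\qquad c_k=C_0+C_1\log k+C_2k^\alpha,$$

where $C_0,C_1,C_2,\alpha\ge0$. Connected components are called *clusters*. Write $x\leftrightarrow y$ if $x$ and $y$ lie in the same cluster, and $x\leftrightarrow\infty$ if the cluster of $x$ is infinite. *Percolation* means that $\theta:=\mathbb P(0\leftrightarrow\infty)>0$.

**Theorem 1.**

**(a)** *Let $\alpha>2$ and $C_2^*=\big(N\sum_{k\ge1}k^{-\alpha/2}\big)^2$. If $C_2>C_2^*$, then for all $C_0,C_1$,*
$$\theta\ge1-\sqrt{C_2^*/C_2}>0,$$
*and almost surely there is exactly one infinite cluster.*

**(b)** *If $C_2=0$ and $C_1\le N$, then $\theta=0$ for every $C_0$.*

**(c)** *For every $\alpha$ there is $C_*>0$ such that $\theta=0$ whenever $\max(C_0,C_1,C_2)<C_*$.*

This contains the main theorem of Dawson and Gorostiza [2, Theorem 3.3]. Their statement also assumes that $C_0$ is large in (a), that $C_1<N$ in (b), and that $\alpha>2$ in (c).

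### Previous results and proofs

*Percolation.* The original proof [2] renormalizes along the scales $\lfloor Kn\log n\rfloor$. It uses good and bad balls, binomial large deviations, and a quantitative connectivity estimate for Erdős–Rényi graphs.

Dawson and Gorostiza later extended (a) to all $\alpha>0$ [3, Theorem 2.1]. They follow the cluster density one level at a time. Their proof solves coupled recursions for a truncated mean and for the probability that the density falls below a threshold.

The strongest result is due to Bäumler and Hutchcroft [1, Theorems 1.3 and 1.5]. In our notation, they show that the threshold lies at $c_k\sim N\log k$. They also give an easier proof of percolation for $c_k\sim C_1\log k$, with $C_1>200N^2$ and short edges sufficiently likely [1, Section 2]. This is the simplest earlier proof that I know. It uses scales with growing gaps, a decreasing sequence of density thresholds, "good" and "nice" blocks, and a quadratic recursion for the probability of a bad block.

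*Uniqueness.* In [2] this is quoted from Koval, Meester and Trapman [6]. They embed the model in $\mathbb Z$ in a stationary way and apply the uniqueness theorem of Gandolfi, Keane and Newman [5]. In [1] it is quoted from the general theory for amenable transitive weighted graphs.

*Non-percolation.* In [2], part (b) rests on a six-part lemma about edges between annuli. Part (b), including the case $C_1=N$, also follows from a stronger inequality of Aizenman–Newman type in [1].

### What is new

The contribution is the proof of (a) and (b), which consists of three short lemmas.

1. Percolation comes from a telescoping bound on one expectation. It needs no auxiliary scales, density thresholds, good or bad blocks, concentration estimates, or induction hypothesis.
2. Uniqueness is proved directly, without a general uniqueness theorem.
3. Non-percolation comes from the inequality $\theta\sum_k\mathbb P(\text{no edge leaves }B_k)\le2$, where $B_k$ is the ball of radius $k$ about $0$. The dependence between scales never has to be estimated.

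The only outside tools are the zero–one laws of Kolmogorov and Lévy, the second Borel–Cantelli lemma, and König's lemma. Part (c) is the usual path count, as in [2, 6].

Section 2 is the entire proof of Theorem 1. Section 3 is a supplement: adding one variance bound gives percolation for every $\alpha>0$, and also for $C_1>N^2$. We do not recover the range $N<C_1\le N^2$ covered by [1], which is not part of the theorem of [2].

Several ideas have precedents. Losing a summable amount of an order parameter at each level is Dyson's strategy for the hierarchical Ising model [4]. The mean and variance of the cluster density are studied in [3]. Isolated balls are used in [2, 6], and [6] shows that an infinite cluster must already be large inside large balls.

## 2. Proof of Theorem 1

A *$k$-ball* is a set of the form $\{y:d(x,y)\le k\}$. It has $N^k$ points. A $(k+1)$-ball is the disjoint union of $N$ $k$-balls, its *children*, and points in different children are at distance $k+1$. Let $B_k$ be the $k$-ball containing $0$, and let $B_k'=\{x\in B_{k+1}:x_{k+1}=1\}$ be a second child of $B_{k+1}$.

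A *cluster of a ball* is a component of the graph induced on that ball. The *density* of a subset $S$ of a $k$-ball is $|S|/N^k$. Let $X_k$ be the density of a largest cluster of $B_k$.

Let $\mathcal F_k$ be the $\sigma$-field generated by all edges of length at most $k$. It determines the clusters of every $k$-ball. Condition on $\mathcal F_k$, and take nonempty sets $S,T$ of densities $s,t$ in different children of $B_{k+1}$. Then

$$\mathbb P(\text{no edge joins }S\text{ to }T\mid\mathcal F_k)=(1-p_{k+1})^{stN^{2k}}\le e^{-c_{k+1}st/N^2}.\tag{1}$$

The expected degree of a vertex is

$$D=\sum_{j\ge1}(N-1)N^{j-1}p_j\le\sum_{j\ge1}c_jN^{-j}<\infty.\tag{2}$$

So the graph is almost surely locally finite. By König's lemma, $0\leftrightarrow\infty$ then holds exactly when some *ray* (infinite self-avoiding path) starts at $0$.

### Percolation

**Lemma 1.** *For all $k\ge0$,*
$$\mathbb EX_{k+1}\ge\mathbb EX_k-N/\sqrt{c_{k+1}}.$$
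*Moreover, $\theta\ge\inf_k\mathbb EX_k$.*

*Proof.* Condition on $\mathcal F_k$. Choose a largest cluster in each child of $B_{k+1}$, and list their densities as $s_1\ge\dots\ge s_N$. Keep the first cluster, together with each of the others that is joined to it by an edge. The union of the kept clusters is connected.

By (1) and $s_1\ge s_i$, the $i$th cluster is discarded with probability at most $e^{-c_{k+1}s_i^2/N^2}$. Hence

$$\mathbb E[X_{k+1}\mid\mathcal F_k]\ \ge\ \frac1N\sum_{i=1}^N\Big(s_i-s_ie^{-c_{k+1}s_i^2/N^2}\Big)\ \ge\ \frac1N\sum_{i=1}^Ns_i-\frac N{\sqrt{c_{k+1}}}.\tag{3}$$

The last step is $ue^{-u^2}\le1$ with $u=s_i\sqrt{c_{k+1}}/N$. Since $\sum_i s_i$ is a sum of $N$ copies of $X_k$, taking expectations gives the first claim.

Now fix $n$. A largest cluster of $B_k$ either has at most $n$ points, or consists of points whose clusters in $\Omega$ have more than $n$ points. By translation invariance,

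$$\mathbb EX_k\le nN^{-k}+\mathbb P(\text{the cluster of }0\text{ has more than }n\text{ points}).$$

Let $k\to\infty$ and then $n\to\infty$. ∎

Inequality (3) explains why no good or bad balls are needed. A large cluster is rarely discarded, discarding a small one costs little, and one bound covers both cases.

### Uniqueness

**Lemma 2.** *If $\inf_k\mathbb EX_k>0$, then almost surely there is exactly one infinite cluster.*

*Proof.* By Lemma 1, $\theta>0$. The existence of an infinite cluster is a tail event, so it has probability one.

Write $\inf_k\mathbb EX_k=2a$. Since $X_k\le1$, we have $\mathbb P(X_k\ge a)\ge a$. The balls $B_k'$ are disjoint, so the graphs induced on them are independent. By Borel–Cantelli, almost surely

$$B_k'\text{ has a cluster of density at least }a\text{ for infinitely many }k.\tag{4}$$

Fix $x,y\in\Omega$, and take $k$ so large that $x,y\in B_k$ and $c_{j+1}\le\frac32c_j$ for all $j>k$. Let $s_k(x)$ be the density of the cluster of $B_k$ containing $x$. If $x\leftrightarrow\infty$, some edge joins this cluster to the complement of $B_k$. A union bound and $N\ge2$ give

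$$\mathbb P(x\leftrightarrow\infty\mid\mathcal F_k)\le s_k(x)\sum_{i\ge1}c_{k+i}N^{-i}\le2c_{k+1}s_k(x).$$

By Lévy's zero–one law, the left side tends almost surely to $\mathbf 1_{\{x\leftrightarrow\infty\}}$. The same argument applies to $y$. So, almost surely on the event $E=\{x\leftrightarrow\infty,\ y\leftrightarrow\infty\}$, both $c_{k+1}s_k(x)$ and $c_{k+1}s_k(y)$ are at least $1/4$ for all large $k$.

Take such a $k$ for which $B_k'$ has a cluster as in (4). Either $x$ and $y$ are already connected in $B_k$, or their two clusters attach to that cluster of $B_k'$ independently given $\mathcal F_k$. In both cases, by (1),

$$\mathbb P(x\leftrightarrow y\mid\mathcal F_k)\ge\big(1-e^{-a/(4N^2)}\big)^2.$$

Almost surely on $E$, this bound holds for infinitely many $k$. The left side tends to $\mathbf 1_{\{x\leftrightarrow y\}}$, again by Lévy's law. Thus $x\leftrightarrow y$ almost surely on $E$. Since there are only countably many pairs $x,y$, uniqueness follows. ∎

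**Proof of (a).** Since $X_0=1$, Lemma 1 gives, for every $k$,

$$\mathbb EX_k\ge1-N\sum_{j\ge1}c_j^{-1/2}\ge1-\sqrt{C_2^*/C_2}>0.$$

Lemma 1 now gives the bound on $\theta$, and Lemma 2 gives uniqueness. ∎

### Non-percolation

Let $I_k$ be the event that no edge joins $B_k$ to its complement.

**Lemma 3.** *If $\theta>0$, then $\sum_{k\ge0}\mathbb P(I_k)\le2/\theta$.*

*Proof.* Let $J_k$ be the event that some ray starts in $B_k'$ and avoids $B_k$.

A ray from $0$ has a last vertex in the finite set $B_k\cup B_k'$. From that vertex on, it is a ray that starts in one of these two balls and avoids the other. Exchanging the values $0$ and $1$ in coordinate $k+1$ is an isometry that swaps the two balls. Hence $\mathbb P(J_k)\ge\theta/2$.

The event $I_k$ depends only on edges touching $B_k$, and $J_k$ depends only on the other edges. They are therefore independent.

On $I_k\cap J_k$, the distance from $0$ to the nearest infinite cluster is exactly $k+1$. So these events are disjoint for different $k$, and

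$$1\ge\sum_k\mathbb P(I_k\cap J_k)\ge\frac\theta2\sum_k\mathbb P(I_k).\qquad∎$$

**Proof of (b).** For all large $j$,
$$-\log(1-p_j)\le p_j+p_j^2\le(c_j+1)N^{-2j}.$$
For $i\geq1$, there are $(N-1)N^{2k+i-1}$ pairs at distance $k+i$ with one point in $B_k$. Also $c_{k+i}\le C_0+C_1\log k+C_1i$. So, for large $k$,

$$-\log\mathbb P(I_k)\le\sum_{i\ge1}\frac{N-1}{N^{i+1}}\big(C_1\log k+C_0+C_1i+1\big)=\frac{C_1}N\log k+A,$$

where $A<\infty$ does not depend on $k$. As $C_1\le N$, we get $\mathbb P(I_k)\ge e^{-A}/k$. Thus $\sum_k\mathbb P(I_k)=\infty$, and Lemma 3 gives $\theta=0$. ∎

**Proof of (c).** Define $C_*$ by $1/C_*=\sum_{j\ge1}(1+\log j+j^\alpha)N^{-j}$. If $\max(C_0,C_1,C_2)<C_*$, then $D<1$ by (2). The expected number of self-avoiding paths of length $n$ from $0$ is at most $D^n$. Hence $\theta\le D^n\to0$. ∎

This completes the proof of Theorem 1.

## 3. Supplement: slower growth of $c_k$

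The condition $\alpha>2$ was used only to make $\sum_k c_k^{-1/2}$ finite. It can be removed by observing that small densities are rare. The next result recovers the percolation result of [3], and the logarithmic growth rate first reached in [1].

**Proposition 2.** *Let $0<s<t<1$ and $c_{\min}=\inf_kc_k>0$. Suppose that*

$$\sum_{k\ge1}e^{-s^2c_k/N^2}+\frac{2N}{(t-s)^2\sqrt{c_{\min}}}\le1-t.\tag{5}$$

*Then $\theta\ge t$, and almost surely there is exactly one infinite cluster. In particular, percolation occurs with a unique infinite cluster in each of these cases:*

1. *$\alpha>0$ and $C_2$ is sufficiently large;*
2. *$\alpha>0$, $C_2>0$, and $C_0$ is sufficiently large;*
3. *$C_1>N^2$ and $C_0$ is sufficiently large.*

*Proof.* Apply the rule of Lemma 1 recursively to assign a connected set $L(B)$ to every ball $B$. A single point is assigned to itself. For a larger ball, take the largest of the sets assigned to its children, breaking ties by the natural order of the children. Add each of the other children's sets that is joined to it by an edge.

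Let $Y_k\le X_k$ be the density of $L(B_k)$, and put $v_k=\operatorname{Var}Y_k$. By construction, $Y_{k+1}$ is at most the average of $N$ independent copies of $Y_k$. Therefore

$$\mathbb EY_{k+1}^2\le(\mathbb EY_k)^2+v_k/N\le\mathbb EY_k^2-v_k/2.$$

Since $Y_0=1$, this telescopes to $\sum_kv_k\le2$.

The calculation in (3) applies equally to $Y_k$ and gives

$$\mathbb EY_k-\mathbb EY_{k+1}\le\mathbb E\Big[Y_ke^{-c_{k+1}Y_k^2/N^2}\Big]\le e^{-s^2c_{k+1}/N^2}+\frac N{\sqrt{c_{\min}}}\,\mathbb P(Y_k<s).$$

Suppose that $\mathbb EY_k\ge t$ for all $k<n$. For these $k$, Chebyshev's inequality gives $\mathbb P(Y_k<s)\le v_k/(t-s)^2$. Summing the last display over $k<n$ and using (5), we get $1-\mathbb EY_n\le1-t$.

By induction, $\mathbb EX_n\ge\mathbb EY_n\ge t$ for every $n$. Lemmas 1 and 2 give the first assertion.

In cases 1 and 2, take any $0<s<t<1$. In case 3, take them so that also $s^2C_1>N^2$. In each case the left side of (5) tends to $0$ as the constant required to be large tends to infinity. ∎
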